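\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def \RR{\mathbb R}
\def \EE{\mathbb E}
\def \PP{\mathbb P}
\def \NN{\mathbb N}
\def \ZZ{\mathbb Z}
\def \sclr#1#2{\langle #1,#2\rangle}
\def \open#1{#1^{o}}
\def \lr{\underline{\rho}}
\def \ur{\overline{\rho}}
\DeclareMathOperator{\supp}{supp}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Exit time from a convex cone]{On the exit time from a convex cone: sharp dependence on the starting point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
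Garbit proved that, for a random walk with all exponential moments, the exponential rate of the probability of staying in an orthant approaches the infimum of the Laplace transform on that orthant when the starting point goes to infinity. We extend this to every convex cone, assuming only that the Laplace transform is finite in the interior of the dual cone, and we find the exact order and constant of the error. It is quadratic in the inverse scale of the starting point, and its coefficient is an infimum of Dirichlet eigenvalues of sections of the cone. For well oriented walks we remove all moment assumptions, and we show that this cannot be done in general. Finally, we compute the rate exactly for finite step sets in an orthant, and show that for infinite step sets it need not exist.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $\mu$ be a probability distribution on $\RR^d$, and let $\PP^x_\mu$ be the law of the random walk $(S_n)$ with $S_0=x$ and step distribution $\mu$. Throughout, $K$ is a closed convex cone with non-empty interior $\open K$, and
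$$\tau_K=\inf\{n\geq 1: S_n\notin K\}.$$
We assume that $K$ contains no line. This is no restriction, because $\tau_K$ only depends on the projection of the walk along $K\cap(-K)$. For $x\in K$ we study
$$\lr_x=\liminf_{n\to\infty}\PP^x_\mu(\tau_K>n)^{1/n}\quad\mbox{ and }\quad \ur_x=\limsup_{n\to\infty}\PP^x_\mu(\tau_K>n)^{1/n},$$
and we write $\rho_x$ for their common value when they agree. Set
$$L_\mu(w)=\int e^{\sclr wy}\mu(dy),\qquad K^*=\{w:\sclr wy\geq0,\ \forall y\in K\},\qquad \rho=\inf_{K^*}L_\mu .$$
Chebyshev's inequality gives $\ur_x\leq\rho$. We denote by $K_\delta$ the set of points $x$ such that the closed ball of center $x$ and radius $\delta$ lies in $K$, and by $Q$ the orthant $[0,\infty)^d$.

Precise asymptotics for $\PP^x_\mu(\tau_K>n)$ were obtained by Denisov and Wachtel~\cite{DeWa} for centered walks, and by Duraj~\cite{Dur} for a class of lattice walks with drift. The general result on the exponential rate is due to Garbit and Raschel~\cite{GaRa}. They proved that $\rho_x=\rho$ on some $K_\delta$, provided that $\mu$ is not carried by a linear hyperplane and that $L_\mu$ attains its minimum over $K^*$ at a point near which it is finite. These hypotheses force the walk to be \emph{well oriented}:
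\begin{itemize}
\item[(H)] $\mu(u^-)<1$ for all $u\in K^*\setminus\{0\}$, where $u^-=\{y:\sclr uy\leq0\}$.
\end{itemize}
Without (H), the rate may depend on $x$.

\begin{example}[\cite{GaRa}]
\label{ex:basic}
Let $K=Q\subset\RR^2$, $\mu(1,-1)=\mu(-1,1)=q$ and $\mu(-1,-1)=1-2q$, with $0<q<1/2$. Then $\rho=2q$, whereas $\rho_x=2q\cos(\pi/(x_1+x_2+2))$ for $x\in\NN^2$ with $x_1+x_2$ even.
\end{example}

The closest work to ours is that of Garbit~\cite{Ga}, who treated badly oriented walks when $K=Q$ and $L_\mu$ is finite everywhere. He attached to $\mu$ a linear subspace $V_0$, the reduced support, and proved that for some $\delta$
\begin{equation}
\label{eq:garbit}
\lr_x\to\rho\quad\mbox{ as } d(x)\to\infty,\ x\in Q_\delta .
\end{equation}
Here $d(x)$ is the least coordinate $x_i$ such that the basis vector $e_i$ lies neither in $V_0$ nor in $V_0^\perp$, and $d(x)=\infty$ if there is none. We know of no other general result for badly oriented walks.

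The purpose of this paper is to extend \eqref{eq:garbit} to all convex cones, to find out which moments are needed, and to replace the convergence by an asymptotic equivalent for $\rho-\rho_x$.

\subsection{The limiting distribution}
Our moment assumption is the following one.
\begin{itemize}
\item[(E)] $L_\mu$ is finite in the interior of $K^*$.
\end{itemize}
For $K=Q$ it puts no condition on the negative parts of the coordinates of a step. When $L_\mu(w)<\infty$, let $\mu_w(dy)=e^{\sclr wy}\mu(dy)/L_\mu(w)$. If $\rho>0$, there is a probability distribution $\nu$ such that
$$\mu_{w_k}\to\nu\ \mbox{ in total variation whenever } w_k\in K^*\mbox{ and } L_\mu(w_k)\to\rho$$
(Lemma~\ref{lem:nu}). This is our form of the Cram\'er transformation at infinity, an idea introduced for the orthant in~\cite{Ga}. Under (E), the distribution $\nu$ has a mean $m$, and $m\in K$.

Suppose that $\nu$ has a finite covariance matrix $\Gamma$. This is automatic if $\mu$ has all exponential moments. Let $p$ be the rank of $\Gamma$ and write $\Gamma=\sigma\sigma^T$, with $\sigma$ of size $d\times p$. For a non-empty open set $D\subset\RR^p$, let
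$$\lambda_1(D)=\inf\left\{\tfrac12\int\Vert\nabla f\Vert^2 : f\in C_c^\infty(D),\ \int f^2=1\right\}$$
be the bottom of the Dirichlet spectrum of $-\frac12\Delta$ in $D$.

\begin{definition}
For $y\in\open K$, set
$$D_y=\{t\in\RR^p: y+\sigma t\in\open K\}\quad\mbox{ and }\quad\lambda(y)=\lambda_1(D_y),$$
with $\lambda(y)=0$ if $p=0$. Let $C$ be the set of finite non-negative combinations of points of $\supp\mu$, and let $C_R$ be defined in the same way from the points of $\supp\mu$ of norm at most $R$. For $x\in\open K$, set
$$\Lambda(x)=\inf_{y\in(x+C)\cap\open K}\lambda(y)\quad\mbox{ and }\quad\Lambda_R(x)=\inf_{y\in(x+C_R)\cap\open K}\lambda(y).$$
\end{definition}

Thus $D_y$ is the section of $K$ in which a walk with law $\nu$ fluctuates around $y$, and $\Lambda(x)$ selects the best section that can be reached from $x$. These functions do not depend on the choice of $\sigma$ and are homogeneous of degree $-2$. Moreover $\Lambda_R\downarrow\Lambda$ as $R\to\infty$, and $\Lambda_R=\Lambda$ if the steps are bounded by $R$.

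\subsection{Main results}
The first theorem identifies the limit of the rate.

\begin{theorem}
\label{thm:first}
Let $K$ be any cone as above.
\begin{enumerate}
\item Under {\rm(E)}, $\lim_{\delta\to\infty}\inf_{x\in K_\delta}\lr_x=\rho$.
\item Under {\rm(H)}, and with no moment assumption, there is $\delta$ such that $\rho_x$ exists and equals $\rho$ for all $x\in K_\delta$.
\end{enumerate}
\end{theorem}

The second assertion contains the theorem of~\cite{GaRa}. Our main theorem gives the distance to the limit.

\begin{theorem}
\label{thm:main}
Assume that {\rm(E)} holds, that $\rho>0$, and that $\nu$ has finite covariance. For all $\epsilon\in(0,1)$ and $R>0$ there is $\delta>0$ such that
$$\rho\, e^{-(1+\epsilon)\Lambda_R(x)}\leq\lr_x\leq\ur_x\leq\rho\, e^{-(1-\epsilon)\Lambda(x)}\quad\mbox{ for all }x\in K_\delta .$$
\end{theorem}

The following condition decides whether the correction is present.
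\begin{itemize}
\item[(N)] There are $w,w'\in K^*$ such that $\mu((w+w')^-)=1$ and $\nu(w^\perp)<1$.
\end{itemize}

\begin{corollary}
\label{cor:main}
Under the hypotheses of Theorem~\ref{thm:main}, the following holds.
\begin{enumerate}
\item For every $x\in\open K$,
$$\lim_{t\to\infty}t^2(\rho-\lr_{tx})=\lim_{t\to\infty}t^2(\rho-\ur_{tx})=\rho\,\Lambda(x).$$
\item If {\rm(N)} holds, then $\Lambda>0$ on $\open K$, and $\ur_x<\rho$ for all $x\in K$. If {\rm(N)} fails, then $\Lambda=0$; if in addition the steps are bounded, $\rho_x=\rho$ on some $K_\delta$.
\item If the steps are bounded, there is $\delta$ such that, along any sequence of points $x\in K_\delta$, $\lr_x\to\rho$ if and only if $\Lambda(x)\to0$.
\item If $K=Q$ and $\mu$ has all exponential moments, there are $c$ and $\delta$ such that $\lr_x\geq\rho\, e^{-c/d(x)^2}$ for all $x\in Q_\delta$.
\end{enumerate}
\end{corollary}

The last item is \eqref{eq:garbit} with a speed of convergence. In Example~\ref{ex:basic}, $\nu$ is uniform on $\pm(1,-1)$ and $\Lambda(x)=\pi^2/(2(x_1+x_2)^2)$, in agreement with the expansion of the cosine. Here are two further examples.

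\begin{example}
Let $K=\{x\in\RR^3:x_3\geq(x_1^2+x_2^2)^{1/2}\}$. Give mass $q\in(0,1/4)$ to each of $\pm e_1,\pm e_2$ and mass $1-4q$ to $-e_3$. Then $\rho=4q$, $\nu$ is uniform on the four horizontal steps, and $D_y$ is a disc of radius $\sqrt2\,y_3$. Hence $\Lambda(x)=j_0^2/(4x_3^2)$, where $j_0$ is the first positive zero of the Bessel function $J_0$.
\end{example}

\begin{example}
Let $K=Q\subset\RR^4$ and let $\mu$ be uniform on the five steps $\pm(e_1-e_2)$, $\pm(e_3-e_4)$ and $e_3-e_1$. Then $\rho=4/5$ and $\nu$ is uniform on the first four steps. With $a=x_1+x_2$ and $b=x_3+x_4$, the set $D_x$ is a rectangle and $\lambda(x)=\frac{\pi^2}4(a^{-2}+b^{-2})$. The fifth step moves one unit from $a$ to $b$, so
$$\Lambda(x)=\begin{cases}\frac{\pi^2}4(a^{-2}+b^{-2})&\mbox{ if }a\leq b,\\ 2\pi^2(a+b)^{-2}&\mbox{ if }a\geq b.\end{cases}$$
A step that $\nu$ does not charge can therefore change the constant. In a suitable $Q_\delta$, the rate tends to $\rho$ if and only if $x_1+x_2\to\infty$, whereas \eqref{eq:garbit} requires all four coordinates to diverge.
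\end{example}

For finite step sets in an orthant we go further: Theorem~\ref{thm:lattice} shows that $\rho_x$ exists for $x$ in some $Q_\delta$, and gives its exact value. One might hope for such a formula in general, or for a version of Theorem~\ref{thm:first} without hypotheses. Both are impossible, already for the orthant.

\begin{proposition}
\label{prop:counter}
Let $K=Q$.
\begin{enumerate}
\item For every $A>0$ there are two distributions on $\ZZ^2$ with $\rho>0$ and with finite exponential moments of every order less than $A$, such that for all $x\in Q_1$, $\lr_x=0<\ur_x=\rho$ for the first one and $\rho_x=0$ for the second one.
\item There is a distribution on $\ZZ^7$ with all exponential moments such that every $Q_\delta$ contains a point with $\lr_x<\ur_x$.
\item There is a distribution on $\ZZ^3$ with all exponential moments such that $\Lambda=0$ and $\ur_x<\rho$ for all $x$. Thus $\Lambda_R$ cannot be replaced by $\Lambda$ in Theorem~\ref{thm:main}.
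\end{enumerate}
\end{proposition}

Section~\ref{sec:proofs} proves Theorems~\ref{thm:first} and~\ref{thm:main} and the corollary. It relies on an estimate for centered walks in large convex sets, which is established in Section~\ref{sec:convex}. Finite step sets are the subject of Section~\ref{sec:lattice}, and Proposition~\ref{prop:counter} is proved in Section~\ref{sec:counter}.

\section{Proof of Theorems~\ref{thm:first} and~\ref{thm:main}}
\label{sec:proofs}

We first construct $\nu$ and compare the original walk, from above and from below, with the walk whose steps have law $\nu$. We then show that the starting point can be moved along $C_R$ at no exponential cost. Since $K+K\subset K$, the probability $\PP^x_\mu(\tau_K>n)$ does not decrease when a vector of $K$ is added to $x$. We call this property \emph{monotonicity}.

\subsection{Cram\'er's transformation at infinity}
The convergence in the next lemma is a special case of the theory of closures of exponential families and generalized maximum likelihood estimates of Csisz\'ar and Mat\'u\v s~\cite{CsMa1,CsMa2}. We include a direct proof.

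\begin{lemma}
\label{lem:nu}
Assume $\rho>0$. There are a linear subspace $V$ and a vector $z$ such that
$$\nu(dy)=\rho^{-1}e^{\sclr zy}\mathbf 1_V(y)\,\mu(dy)$$
is a probability distribution, and $\mu_{w_k}\to\nu$ in total variation for every sequence $(w_k)$ in $K^*$ with $L_\mu(w_k)\to\rho$. Under {\rm(E)}, $\nu$ has a finite mean $m$, which satisfies $m\in K$ and $\sclr zm\leq0$.
\end{lemma}

\begin{proof}
Set $g_k(y)=e^{\sclr{w_k}y}$. Since $K^*$ is convex,
\begin{align*}
\int(\sqrt{g_k}-\sqrt{g_l})^2d\mu&=L_\mu(w_k)+L_\mu(w_l)-2L_\mu\left(\frac{w_k+w_l}2\right)\\
&\leq L_\mu(w_k)+L_\mu(w_l)-2\rho .
\end{align*}
So $(\sqrt{g_k})$ is Cauchy in $L^2(\mu)$, and $g_k$ converges in $L^1(\mu)$ to some $g$ with $\int g\,d\mu=\rho$. Interlacing two sequences shows that $g$ does not depend on $(w_k)$. Pass to a subsequence converging almost everywhere, and let $V$ be the set of $y$ for which $\sclr{w_k}y$ has a finite limit. This set is a linear subspace, on which the limit is a linear form $\sclr z\cdot$. Outside $V$, a finite limit of $g_k(y)$ must be zero. Hence $g=e^{\sclr z\cdot}\mathbf 1_V$ almost everywhere.

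Now let $w\in K^*$ satisfy $L_\mu(w)<\infty$, and let $0<s<1$. By H\"older's inequality,
$$\int\vert g_k^{1-s}-g^{1-s}\vert\, e^{s\sclr wy}\mu(dy)\leq\Vert g_k-g\Vert_{L^1(\mu)}^{1-s}L_\mu(w)^s\to0 .$$
Therefore
$$\rho\leq\lim_{k\to\infty}L_\mu((1-s)w_k+sw)=\rho\int e^{sf}d\nu,\quad\mbox{ where }f(y)=\sclr{w-z}y .$$
As $s\downarrow0$, the functions $(e^{sf}-1)/s$ decrease to $f$. They are bounded above by $e^f-1$, which is $\nu$-integrable because $L_\mu(w)<\infty$. By monotone convergence, $f$ is $\nu$-integrable and $\int f\,d\nu\geq0$.

Under (E), this applies to $w=0$ and to every $w$ in the interior of $K^*$, which is non-empty. So $\nu$ has a finite mean $m$, and $\sclr zm\leq\sclr wm$ for all these $w$. The choice $w=0$ gives $\sclr zm\leq0$. Replacing $w$ by $tw$ and letting $t\to\infty$ gives $\sclr wm\geq0$ in the interior of $K^*$, whence $m\in K$.
\end{proof}

\subsection{Comparison with the transformed random walk}

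\begin{lemma}
\label{lem:upper}
Assume $\rho>0$. For all $x\in K$ and all integers $\ell\geq1$,
$$\ur_x\leq\rho\,\Big(\sup_{y\in(x+C)\cap K}\PP^y_\nu(\tau_K>\ell)\Big)^{1/\ell}.$$
\end{lemma}

\begin{proof}
Call $q$ the supremum, and let $w\in K^*$ satisfy $L_\mu(w)<\infty$. Since $\sclr w{S_n}\geq0$ when $S_n\in K$,
\begin{align*}
\PP^x_\mu(\tau_K>n)&=L_\mu(w)^n\,\EE^x_{\mu_w}\big(e^{-\sclr w{S_n-x}};\tau_K>n\big)\\
&\leq L_\mu(w)^ne^{\sclr wx}\,\PP^x_{\mu_w}(\tau_K>n).
\end{align*}
Under $\PP^x_{\mu_w}$ the walk remains in $x+C$. Over $\ell$ steps, the laws $\PP^y_{\mu_w}$ and $\PP^y_\nu$ differ by at most $\ell\Vert\mu_w-\nu\Vert_{TV}$. The Markov property at the multiples of $\ell$ thus yields
$$\ur_x\leq L_\mu(w)\big(q+\ell\Vert\mu_w-\nu\Vert_{TV}\big)^{1/\ell}.$$
Let $w$ run through a minimizing sequence and apply Lemma~\ref{lem:nu}.
\end{proof}

\begin{lemma}
\label{lem:lower}
Assume {\rm(E)} and $\rho>0$. If $y\in K$ and $F$ is a bounded Borel set with $y+F\subset K$, then
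$$\lr_y\geq\rho\,\liminf_{n\to\infty}\PP^0_\nu(S_k-km\in F,\ \forall k\leq n)^{1/n}.$$
\end{lemma}

\begin{proof}
Let $A_n$ be the event on the right. On $A_n$ we have $y+S_k\in K$ for $k\leq n$, because $m\in K$. We also have $\sclr z{S_n}\leq c:=\sup_F\sclr z\cdot$, because $\sclr zm\leq0$. Since $\mu\geq\rho\, e^{-\sclr z\cdot}\nu$ as measures,
$$\PP^y_\mu(\tau_K>n)\geq\rho^n\,\EE^0_\nu\big(e^{-\sclr z{S_n}};A_n\big)\geq\rho^ne^{-c}\,\PP^0_\nu(A_n).\qedhere$$
\end{proof}

\subsection{Moving the starting point}
The next lemma is a rearrangement argument of Steinitz type. It holds for every $\mu$.

\begin{lemma}
\label{lem:move}
If $x,y\in K$ and $y-x\in C_R$, then $\lr_{x+h}\geq\lr_y$ for all $h\in K_{dR+1}$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, $y-x=\sum_it_is_i$ with at most $d$ terms, where $t_i\geq0$, $s_i\in\supp\mu$ and $\Vert s_i\Vert\leq R$. Let $\theta$ increase from $0$ to $1$ and follow the point $x+\sum_i\lfloor\theta t_i\rfloor s_i$, making simultaneous jumps one after the other. This defines a finite path with steps in $\supp\mu$. It stays within distance $dR$ of the segment $[x,y]\subset K$ and ends within distance $dR$ of $y$.

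With positive probability, the walk started at $x+h$ stays within distance $1$ of the translate of this path by $h$. It then remains in $K$ and ends in $y+K$. We conclude by the Markov property and monotonicity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use the following estimate, whose proof is given in Section~\ref{sec:convex}.

\begin{proposition}
\label{prop:convex}
Let $(X_n)$ be a random walk in $\RR^p$, $p\geq1$, started at $0$, whose steps are centered with identity covariance. For every $\epsilon\in(0,1)$ there is $\theta_0>0$ such that the following holds for all $\theta\in(0,\theta_0]$.
\begin{enumerate}
\item There is an integer $\ell\geq1$ such that, for every non-empty open convex set $D$ with $\lambda_1(D)\geq\theta$,
$$\PP(X_k\in D,\ 0\leq k\leq\ell)\leq e^{-(1-\epsilon)\theta\ell}.$$
\item Every non-empty open convex set $D$ with $\lambda_1(D)\leq\theta$ contains a point $a$ and a bounded open set $D'$ such that
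$$\liminf_{n\to\infty}\PP(a+X_k\in D',\ 0\leq k\leq n)^{1/n}\geq e^{-(1+\epsilon)\theta}.$$
\end{enumerate}
\end{proposition}

If $p=0$, then $\nu$ is the Dirac mass at $m$, and Lemma~\ref{lem:lower} with $F=\{0\}$ gives $\rho_x=\rho$ on $K$. So assume $p\geq1$. Under $\PP^0_\nu$ we can write $S_k=km+\sigma X_k$, with $(X_k)$ as in the proposition.

The mean $m$ lies in the relative interior of the convex hull of $\supp\nu$, whose affine hull is $m+\sigma\RR^p$. Hence some neighborhood of $m$ in this affine space lies in the convex hull of finitely many points of $\supp\nu\subset\supp\mu$. Increasing $R$ only strengthens the theorem, so we may assume that these points have norm at most $R$. Then
\begin{equation}
\label{eq:recenter}
m\in C_R,\quad\mbox{ and for each }a\in\RR^p,\quad\sigma a+sm\in C_R\ \mbox{ for all large }s .
\end{equation}

Choose $\eta\in(0,1)$ with $(1-\eta)(1+\eta)^{-2}\geq1-\epsilon$ and $(1+\eta)(1-\eta)^{-2}\leq1+\epsilon$. Let $\theta_0$ be given by Proposition~\ref{prop:convex} with $\eta$ in place of $\epsilon$. For $x\in K_\delta$, the set $D_x$ contains a ball of radius $\delta/\Vert\sigma\Vert$. We can therefore fix $\delta$ such that $\eta\delta\geq dR+1$ and $(1-\eta)^{-2}\lambda(x)<\theta_0$ on $K_\delta$. Let $x\in K_\delta$.

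\subsubsection{Upper bound}
We may assume $\Lambda(x)>0$. Set
$$\theta=\Lambda((1+\eta)x)=(1+\eta)^{-2}\Lambda(x)\leq\theta_0,$$
and take $\ell$ from the first part of the proposition. For $y\in(x+C)\cap K$, the point $y'=y+\ell m+\eta x$ belongs to $\open K$ and to $(1+\eta)x+C$. Hence $\lambda_1(D_{y'})\geq\theta$. If $k\leq\ell$ and $y+km+\sigma X_k\in K$, then
$$y'+\sigma X_k\in K+(\ell-k)m+\eta x\subset\open K,$$
that is, $X_k\in D_{y'}$. So $\PP^y_\nu(\tau_K>\ell)\leq e^{-(1-\eta)\theta\ell}$ for all such $y$, and Lemma~\ref{lem:upper} gives
$$\ur_x\leq\rho\, e^{-(1-\eta)\theta}\leq\rho\, e^{-(1-\epsilon)\Lambda(x)}.$$

\subsubsection{Lower bound}
Set $x'=(1-\eta)x$ and take any $\theta$ with $\Lambda_R(x')<\theta\leq\theta_0$. There is $y\in(x'+C_R)\cap\open K$ with $\lambda_1(D_y)\leq\theta$. Let $a$ and $D'$ be given by the second part of the proposition for $D=D_y$. Lemma~\ref{lem:lower}, applied at the point $y+\sigma a$ with $F=\sigma(D'-a)$, shows that
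$$\lr_{y+\sigma a}\geq\rho\, e^{-(1+\eta)\theta}.$$
By \eqref{eq:recenter}, the point $y'=y+\sigma a+sm$ of $K$ belongs to $x'+C_R$ when $s$ is large. Since $\eta x\in K_{dR+1}$, Lemma~\ref{lem:move} and monotonicity give
$$\lr_x=\lr_{x'+\eta x}\geq\lr_{y'}\geq\lr_{y+\sigma a}\geq\rho\, e^{-(1+\eta)\theta}.$$
Letting $\theta\downarrow\Lambda_R(x')=(1-\eta)^{-2}\Lambda_R(x)$ completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:first}}
Since $\ur_x\leq\rho$, we may assume $\rho>0$, and only lower bounds are needed.

\subsubsection{Under {\rm(E)}}
Here $\nu$ may have infinite variance. Given $\epsilon>0$, we construct a probability distribution $\nu'\leq(1+\epsilon)\nu$ with bounded support and mean $m$. Let $E$ be the linear span of $\supp\nu-m$. Fix $N_0$ so large that
$$A=\int_{\Vert y\Vert\leq N_0}(y-m)(y-m)^T\nu(dy)$$
is invertible on $E$. The vector $b_N=\int_{\Vert y\Vert\leq N}(y-m)\,\nu(dy)$ lies in $E$ and tends to $0$. Set
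$$f_N(y)=\mathbf 1_{\{\Vert y\Vert\leq N\}}-\sclr{A^{-1}b_N}{y-m}\mathbf 1_{\{\Vert y\Vert\leq N_0\}}.$$
Then $\int(y-m)f_N(y)\,\nu(dy)=0$. For large $N$ we have $0\leq f_N\leq1+o(1)$ and $\int f_N\,d\nu=1+o(1)$. So the normalization $\nu'$ of $f_N\nu$ has the required properties.

The second part of Proposition~\ref{prop:convex}, with $D$ the whole space, provides $r$ such that
$$\liminf_{n\to\infty}\PP^0_{\nu'}(\Vert S_k-km\Vert\leq r,\ \forall k\leq n)^{1/n}\geq1-\epsilon .$$
(This is also \cite[Proposition 15]{Ga}, and it is trivial if $\nu'$ is a Dirac mass.) By Lemma~\ref{lem:lower}, $\lr_x\geq\rho(1-\epsilon)/(1+\epsilon)$ for all $x\in K_r$.

\subsubsection{Under {\rm(H)}}
The cone $C$ meets $\open K$, since otherwise a separating hyperplane would contradict (H). Pick $R$ and $c\in C_R\cap\open K$. By Lemma~\ref{lem:move}, every $h\in K_{dR+1}$ satisfies $\lr_h\geq\lr_{tc}$ for all $t>0$.

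We now truncate, as in the usual proof of Cram\'er's theorem~\cite{DeZe}. Set
$$L_N(w)=\int_{\Vert y\Vert\leq N}e^{\sclr wy}\mu(dy)\quad\mbox{ and }\quad\rho^{(N)}=\inf_{K^*}L_N\leq1 .$$
Keep only the paths whose steps have norm at most $N$, and apply the first assertion of the theorem to the conditioned distribution. This gives $\lr_h\geq\sup_t\lr_{tc}\geq\rho^{(N)}$.

Choose $w_N\in K^*$ with $L_N(w_N)\leq\rho^{(N)}+1/N$. Suppose that, along a subsequence, $\Vert w_N\Vert\to\infty$ and $w_N/\Vert w_N\Vert\to u$. The integrand of $L_N(w_N)$ then tends to infinity on $\{\sclr u\cdot>0\}$, which has positive measure by (H). This contradicts Fatou's lemma. So $(w_N)$ has a limit point $w\in K^*$, and Fatou's lemma gives $\rho\leq L_\mu(w)\leq\sup_N\rho^{(N)}\leq\lr_h$.\qed

\subsection{Proof of Corollary~\ref{cor:main}}
The first item follows from Theorem~\ref{thm:main}, homogeneity and the convergence $\Lambda_R\downarrow\Lambda$. The third item is the theorem with $\epsilon=1/2$.

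\subsubsection{Positivity of $\Lambda$}
For the second item it suffices, by Theorem~\ref{thm:main} and monotonicity, to prove the assertions about $\Lambda$. Let $x\in\open K$.

Assume (N) and set $u=w+w'$. The form $\sclr u\cdot$ is non-positive $\nu$-almost surely and $\sclr um\geq0$, so $\nu(u^\perp)=1$. Hence $\sigma^Tw'=-\sigma^Tw$ and $\sclr wm=\sclr{w'}m=0$. Since $\nu(w^\perp)<1$, it follows that $\sigma^Tw\neq0$. For $y\in(x+C)\cap\open K$,
$$D_y\subset\{t:-\sclr wy<\sclr{\sigma^Tw}t<\sclr{w'}y\}.$$
This is a slab of width $\sclr uy/\Vert\sigma^Tw\Vert$, and $\sclr uy\leq\sclr ux$. Therefore
$$\Lambda(x)\geq\frac{\pi^2\sclr w{\Gamma w}}{2\sclr ux^2}>0 .$$

Conversely, suppose that $\Lambda(x)>0$ and that (N) fails. Choose $r$ with $\lambda_1(B(0,r))<\Lambda(x)$. The non-empty convex set
$$A=\{y:y+\sigma t\in\open K\mbox{ whenever }\Vert t\Vert\leq r\}$$
is disjoint from $x+C$, and $A+K\subset A$. Separating $A$ from $x+C$, we obtain $u\in K^*\setminus\{0\}$ with $\mu(u^-)=1$ and $\sclr uy\geq\sclr ux$ on $A$. We normalize $u$ so that $\sclr ux=1$.

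The set $\Sigma=\{w\in K^*:\sclr wx=1\}$ is compact and contains $u$. Let $H$ be the convex hull of the graph of $w\mapsto r\Vert\sigma^Tw\Vert$ over $\Sigma$; it is compact as well. Suppose that $u=\sum_it_iw_i$ with $t_i>0$ and $w_i\in\Sigma$. Then $u-t_iw_i\in K^*$, and the failure of (N) gives $\nu(w_i^\perp)=1$, so that $\sigma^Tw_i=0$. Thus $(u,0)$ is the only point of $H$ above $u$.

Separate $(u,1/2)$ strictly from $H$. The separating hyperplane is not vertical because $(u,0)\in H$. It is therefore the graph of an affine function, which can be written on $\Sigma$ as $w\mapsto\sclr wy$ for some $y\in\RR^d$. We get $\sclr wy>r\Vert\sigma^Tw\Vert$ for all $w\in\Sigma$, and $\sclr uy<1/2$. The first property means that $y\in A$, so the second one is a contradiction.

\subsubsection{The orthant}
The reduced support of~\cite{Ga} has the form $V_0=u_1^\perp\cap\dots\cap u_r^\perp$, where $u_k\in Q$ and $\sclr{u_k}\cdot\leq0$ holds $\mu$-almost everywhere on $u_1^\perp\cap\dots\cap u_{k-1}^\perp$. Since $\nu\ll\mu$ and $\sclr{u_k}m\geq0$, induction on $k$ shows that $\nu(V_0)=1$. In particular $\sigma\RR^p\subset V_0$.

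Let $I_0=\{i:e_i\in V_0\}$. By \cite[Lemmas 10 and 11]{Ga}, $\mu(V_0\setminus v^-)>0$ for every non-zero $v\in V_0$ with $v_i\geq0$ for all $i\in I_0$. Hence the convex cone $(C\cap V_0)-\sum_{i\in I_0}\RR_+e_i$ lies in no half-space of $V_0$, and so it equals $V_0$. It contains $\sum_{i\in I_0}e_i$. We thus obtain $R$ and $\xi\in C_R$ with $\xi_i\geq1$ for $i\in I_0$ and $\xi_i=0$ otherwise.

Let $x\in\open Q$ and let $r'\leq d(x)$ be finite. For large $s$, we have $x+s\xi+h\in\open Q$ for all $h\in V_0$ with $\Vert h\Vert<r'$. So $D_{x+s\xi}$ contains a ball of radius $r'/\Vert\sigma\Vert$, and $\Lambda_R(x)\leq c'/d(x)^2$ for a constant $c'$. The fourth item now follows from Theorem~\ref{thm:main}.\qed

\section{On the exit time from a large convex set}
\label{sec:convex}

We now prove Proposition~\ref{prop:convex}. That Dirichlet eigenvalues govern the small deviations of a random walk is classical, see Mogul'ski\u\i~\cite{Mo}. What we need is uniformity over all convex sets, bounded or not. We use two known inequalities, which pass from bounded to unbounded sets by exhaustion.
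\begin{itemize}
\item (Hersch--Protter~\cite{Pr}, see also~\cite{Br}.) An open convex set $D$ of inradius $r$ satisfies $\lambda_1(D)\geq\pi^2/(8r^2)$.
\item (Lieb~\cite{Li}.) For non-empty open sets $D$ and $D'$,
$$\inf_{a\in\RR^p}\lambda_1(D\cap(a+D'))\leq\lambda_1(D)+\lambda_1(D').$$
\end{itemize}
Let $(W_t)$ be a standard Brownian motion in $\RR^p$. Given $T\geq1$ and $\theta\in(0,1]$, set $\ell=\lceil T/\theta\rceil$, and let $Z_\theta$ be the piecewise linear process on $[0,T]$ with $Z_\theta(kT/\ell)=\sqrt\theta X_k$. By Donsker's theorem, $Z_\theta$ converges in law to $W$ as $\theta\to0$.

\subsection{Preliminary estimate for Brownian motion}
The following is a crude form of a bound in \cite[Chapter 3]{Sz}.

\begin{lemma}
\label{lem:bm}
There is a constant $c_p$ such that, for all $T\geq1$ and all open sets $U$ with $\lambda_1(U)\leq1$,
$$\PP(W_t\in U,\ \forall t\leq T)\leq c_pT^pe^{-\lambda_1(U)T}.$$
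\end{lemma}

\begin{proof}
By the semigroup property and the Cauchy--Schwarz inequality, the Dirichlet heat kernel of $U$ at time $T$ is at most $(2\pi)^{-p/2}e^{-\lambda_1(U)(T-1)}$. Integrate this bound over $B(0,2T)$. The remaining contribution is at most $\PP(\Vert W_T\Vert\geq2T)\leq2^{p/2}e^{-T}$, because $\EE\exp(\Vert W_T\Vert^2/(4T))=2^{p/2}$.
\end{proof}

\subsection{Proof of the upper bound}
Choose $\eta>0$ with $(1+\eta)^{-2}>1-\epsilon$, and then $T\geq1$ such that
$$c_pT^pe^{-T/(1+\eta)^2}+e^{-T}\leq e^{-(1-\epsilon)(T+1)}.$$
For all small $\theta$, the Prokhorov distance between the laws of $Z_\theta$ and $W$, for the uniform norm on $[0,T]$, is less than $\min(\eta,e^{-T})$.

Let $\lambda_1(D)\geq\theta$. Dilating $\sqrt\theta D$ about one of its points, we find an open convex set $G\supset\sqrt\theta D$ with $\lambda_1(G)=1$. By the Hersch--Protter inequality, $G$ contains a ball $B(a,1)$. By convexity, the set $U=a+(1+\eta)(G-a)$ contains $G+B(0,\eta)$, and $\lambda_1(U)=(1+\eta)^{-2}$. If $X_0,\dots,X_\ell\in D$, then $Z_\theta$ stays in $G$. Hence, by Lemma~\ref{lem:bm},
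$$\PP(X_k\in D,\ 0\leq k\leq\ell)\leq\PP(W_t\in U,\ \forall t\leq T)+e^{-T}\leq e^{-(1-\epsilon)(T+1)}.$$
Since $\theta\ell\leq T+1$, the first assertion follows.

\subsection{Proof of the lower bound}
Suppose that the second assertion fails for pairs $(\theta_j,D_j)$ with $\theta_j\to0$ and $\lambda_1(D_j)\leq\theta_j$. Fix $A$ with $\lambda_1(B(0,A))<\epsilon/2$. By Lieb's inequality, the intersection $G_j$ of $\sqrt{\theta_j}D_j$ with some ball of radius $A$ satisfies $\lambda_1(G_j)\leq1+\epsilon/2$. By the Hersch--Protter inequality, $G_j$ contains a ball of radius $1/2$. Translating $D_j$, we may assume that
$$B(0,1/2)\subset G_j\subset B(0,2A).$$
By Blaschke's selection theorem, we may also assume that the closures of the $G_j$ converge to a convex body, whose interior we call $G$. For every $\eta\in(0,1/2)$ and all large $j$, we then have $(1-\eta)G\subset G_j\subset(1+\eta)G$. If $\eta$ is small enough, the bounded convex set $U=(1-\eta)G$ therefore satisfies
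$$\lambda_1(U)<1+\epsilon\quad\mbox{ and }\quad U\subset\sqrt{\theta_j}D_j\ \mbox{ for all large }j .$$
It also contains the closed ball of center $0$ and radius $1/4$.

Let $O_T$ be the open set of continuous paths $\omega:[0,T]\to\RR^p$ that stay in $U$ and satisfy $\Vert\omega(T)\Vert<1/4$. The Dirichlet heat kernel of $U$, multiplied by $e^{\lambda_1(U)T}$, converges uniformly to $\varphi(y)\varphi(y')$ as $T\to\infty$, where $\varphi$ is the positive normalized ground state. So we can fix $T\geq1$ such that
$$\inf_{\Vert y\Vert\leq1/4}\PP(y+W\in O_T)>e^{-(1+\epsilon)T}.$$
If $y_j\to y$, then $y_j+Z_{\theta_j}$ converges in law to $y+W$. By the Portmanteau theorem and compactness, the same inequality holds with $Z_{\theta_j}$ in place of $W$ for all large $j$. Iterating with the Markov property, and writing $\ell_j=\lceil T/\theta_j\rceil$, we get
$$\PP\big(\sqrt{\theta_j}X_k\in U,\ 0\leq k\leq n\big)\geq e^{-(1+\epsilon)T\lceil n/\ell_j\rceil}.$$
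As $T/\ell_j\leq\theta_j$, the second assertion holds for $(\theta_j,D_j)$ with $a=0$ and $D'=U/\sqrt{\theta_j}$. This contradiction proves Proposition~\ref{prop:convex}.\qed

\section{The exact rate for finite step sets}
\label{sec:lattice}

In this section $K=Q$ and $\supp\mu$ is a finite subset of $\ZZ^d$. Let $I$ be the set of indices $i$ such that $c_i>0$ for some $c\in C\cap Q$, and let $J$ be its complement. We write $y_I$ and $y_J$ for the corresponding parts of a vector $y$, and we order vectors coordinatewise.

The non-negative weights $(t_s)_{s\in\supp\mu}$ with $\sum_st_ss\in Q$ form a rational polyhedral cone. Adding up integer generators of this cone, we obtain a finite sequence of steps $\gamma$, possibly empty, whose sum $c$ satisfies $c_i\geq1$ for $i\in I$ and $c_J=0$. Fix $\delta$ such that $\gamma$ stays in $Q$ when started anywhere in $Q_\delta$.

For $a\in\NN^J$ and $s\in\supp\mu$ with $a+s_J\in\NN^J$, draw an edge labelled $s$ from $a$ to $a+s_J$. For $x\in\NN^d$, let $\mathcal G_x$ be the part of this graph that is accessible from $x_J$. It is finite. Indeed, by adding a multiple of $c$ we see that each vertex is the $J$-part of a point of the polyhedron $(x+C)\cap Q$, and the $J$-coordinates vanish on the recession cone $C\cap Q$ of this polyhedron.

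A \emph{class} is a strongly connected component of $\mathcal G_x$ that contains an edge. A \emph{chain} is a sequence of distinct classes, each accessible from the previous one. For a class $G$ and $w\in\RR^I$, let $r_G(w)$ be the spectral radius of the matrix indexed by $G$ whose $(a,b)$ entry is the sum of $\mu(s)e^{\sclr w{s_I}}$ over the labels $s$ of the edges from $a$ to $b$.

\begin{theorem}
\label{thm:lattice}
For all $x\in\NN^d\cap Q_\delta$, the limit $\rho_x$ exists and
$$\rho_x=\max_{(G_1,\dots,G_k)}\ \inf_{w_1\geq\dots\geq w_k\geq0}\ \max_{1\leq j\leq k}r_{G_j}(w_j),$$
where the first maximum is over all chains, and is $0$ if there is no class.
\end{theorem}

\begin{proof}
A path that stays in $Q$ projects onto a path of $\mathcal G_x$. The latter consists of stretches inside the classes of a chain $(G_1,\dots,G_k)$ and of a bounded number of other edges. Let $\Delta_j$ be the $I$-displacement during the $j$th stretch. The partial sums $\Delta_1+\dots+\Delta_j$ are bounded below by a constant. If $w_1\geq\dots\geq w_k\geq0$, summation by parts shows that $\sum_j\sclr{w_j}{\Delta_j}$ is bounded below as well. Insert the exponential of this sum, and sum over the lengths of the stretches. The paths of length $n$ associated with this chain then have total probability $O(n^k\max_jr_{G_j}(w_j)^n)$. This proves the upper bound.

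For the lower bound, fix a chain. A \emph{flow} on a class is a non-negative function $\pi$ on its edges such that, at each vertex $a$, inflow and outflow have the same value $\pi(a)$. If the edge $e$ has origin $e^-$ and label $s(e)$, set
$$\vert\pi\vert=\sum_e\pi(e),\quad M(\pi)=\sum_e\pi(e)s(e)_I,\quad h(\pi)=\sum_e\pi(e)\log\frac{\pi(e)}{\pi(e^-)\mu(s(e))}.$$
The function $h$ is convex, continuous and homogeneous of degree one. The variational formula for the Perron--Frobenius eigenvalue \cite[Section 3.1]{DeZe} states that
$$\log r_G(w)=\max_{\vert\pi\vert=1}\big(\sclr w{M(\pi)}-h(\pi)\big).$$
So $\max_j\log r_{G_j}(w_j)$ is the maximum of $\sum_j(\sclr{w_j}{M(\pi_j)}-h(\pi_j))$ over the compact convex set of families of flows $\pi_j$ on $G_j$ with $\sum_j\vert\pi_j\vert=1$. By the minimax theorem, its infimum over $w_1\geq\dots\geq w_k\geq0$ equals
$$v=\max\Big\{-\sum_jh(\pi_j):\sum_j\vert\pi_j\vert=1,\ M(\pi_1)+\dots+M(\pi_j)\geq0\mbox{ for all }j\Big\}.$$
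We may assume $v>-\infty$. Given $\epsilon>0$, perturb a maximizer so that each $\pi_j$ is positive on all edges of $G_j$, the total mass is still $1$, all coordinates of the partial sums are at least $-\epsilon$, and $-\sum_jh(\pi_j)\geq v-\epsilon$.

The Markov chain on $G_j$ that chooses the edge $e$ with probability $\pi_j(e)/\pi_j(e^-)$ is irreducible. Run it for $\lceil\vert\pi_j\vert n\rceil$ steps from any vertex. By the ergodic theorem, with probability tending to one, its $I$-displacement stays within $o(n)$ of the segment $[0,nM(\pi_j)]$ and ends within $o(n)$ of $nM(\pi_j)$, and its likelihood ratio with respect to $\mu$ is $e^{nh(\pi_j)+o(n)}$. These paths therefore have $\mu$-probability at least $e^{-nh(\pi_j)-o(n)}$.

Starting from $x$, repeat $\gamma$ exactly $\lceil2\epsilon n\rceil$ times. Then follow such paths in $G_1,\dots,G_k$, reaching each class by a connecting path of bounded length. For large $n$ the resulting path stays in $Q$ and has length at least $n$. Hence $\log\lr_x\geq v-O(\epsilon)$, and we let $\epsilon\to0$.
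\end{proof}

\section{Proof of Proposition~\ref{prop:counter}}
\label{sec:counter}

\subsection{Some exponential moments are not enough}
Let $\mu(0,-1)=1/2$ and $\mu(-1,j!)=\kappa e^{-Aj!}$ for $j\geq1$, where $\kappa$ is a normalizing constant. Then
$$L_\mu(w)=\tfrac12e^{-w_2}+\kappa e^{-w_1}\sum_{j\geq1}e^{(w_2-A)j!}$$
is finite if and only if $w_2<A$, and $\rho=e^{-A}/2$. Let $x\in Q_1$.

For $n=j!$, the step $(-1,j!)$ followed by $n-1$ downward steps keeps the walk in $Q$. This has probability at least $\kappa\rho^n$, so $\ur_x=\rho$.

Now let $n=\lfloor\sqrt j\rfloor j!$. A path staying in $Q$ has at most $x_1$ upward steps. For large $j$, it can only survive until time $n$ if one of them has height at least $(j+1)!$. This has probability $O(ne^{-A(j+1)!})$, and $(j+1)!/n\to\infty$. So $\lr_x=0$.

For the second distribution, replace each step $(-1,j!)$ by $(-j,j!)$. The value of $\rho$ is unchanged. A path staying in $Q$ has at most $x_1$ upward steps, each with $j\leq x_1$. Hence $\tau_Q$ is bounded and $\rho_x=0$.

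\subsection{The limit need not exist}
Let $N_j=2^{4^j}$, so that $N_{j+1}=N_j^4$. Let $Y$ take the value $N_j$ with probability proportional to $\exp(-N_j^{3/2})$, $j\geq1$. In $\ZZ^7$, give probability $1/6$ to each of the four \emph{ordinary} steps
$$\pm2(e_1-e_2)+(e_5-e_6),\qquad\pm2(e_3-e_4)-(e_5-e_6),$$
to the \emph{switch} $e_1-e_2+e_3-e_4-e_5$, and to the random \emph{refill} $Y(e_5+e_6)-e_7$. This distribution has all exponential moments. Take $x\in\NN^7$ with
$$x_1+x_2=x_3+x_4=2N,\qquad N\geq2,\qquad x_1+x_3\mbox{ odd},\qquad x_7\geq1 .$$
Every $Q_\delta$ contains such points. Below, the constants may depend on $x$.

Between two switches, each of the pairs of coordinates $(1,2)$ and $(3,4)$ makes nearest-neighbor moves on a segment. The pair with even coordinates has a long segment of $N+1$ sites, and the other pair has a short one of $N$ sites. A switch exchanges their roles. From a given site, the numbers of paths with $i$ moves on these two segments are, up to constant factors, $\alpha^i$ and $\beta^i$, where
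$$\alpha=2\cos\frac\pi{N+2}>\beta=2\cos\frac\pi{N+1}.$$
We shall prove that
$$\lr_x\leq\frac{\sqrt{\alpha\beta}}3<\frac{\alpha+\beta}6\leq\ur_x .$$

First let $n=N_j^3$. The probability of a refill with $Y\geq N_{j+1}$ before time $n$ is $O(ne^{-n^2})$. Consider the paths in $Q$ without such a refill. They have at most $x_7$ refills. So the fifth and sixth coordinates, and also the number of switches, are at most
$$M=x_5+x_6+2x_7N_j=O(n^{1/3}).$$
The times of the switches and refills can be chosen in $e^{O(M\log n)}$ ways. In a stretch of $\ell$ ordinary steps, the numbers of moves of the two pairs differ by at most $M$, since their difference is the variation of the fifth coordinate. There are thus at most $2^\ell(\alpha\beta)^{\ell/2}e^{O(M)}$ possibilities for the stretch. As there are $O(M)$ stretches,
$$\PP^x_\mu(\tau_Q>n)\leq\big(\sqrt{\alpha\beta}/3\big)^ne^{O(M^2+M\log n)}+O(ne^{-n^2}).$$
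Since $M^2+M\log n=o(n)$, we get $\lr_x\leq\sqrt{\alpha\beta}/3$.

Next let $\ell=\lfloor N_j/3\rfloor$ and $n=\ell(\ell+1)$. Begin with a refill of size $N_j$, which has probability $e^{-o(n)}$. Choose $i\geq1$ such that
$$\binom\ell i\alpha^i\beta^{\ell-i}\geq\frac{(\alpha+\beta)^\ell}{\ell+1}.$$
Continue with $\ell$ blocks, each made of $i$ moves on the long segment and $\ell-i$ moves on the short one, in any order, followed by a switch. The switch is possible unless the pair on the long segment ends at the site where its second coordinate vanishes. The last move of that pair can always avoid this site, so the restriction costs only a constant factor.

The contributions of the ordinary steps to the fifth and sixth coordinates cancel over two consecutive blocks. Hence these coordinates never fall more than $2\ell\leq N_j$ below their values after the refill, and the path stays in $Q$. For some constant $c>0$ we obtain
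$$\PP^x_\mu(\tau_Q>n)\geq e^{-o(n)}\left(\frac c{\ell+1}\Big(\frac{\alpha+\beta}6\Big)^\ell\right)^\ell,$$
so that $\ur_x\geq(\alpha+\beta)/6$.

\subsection{The role of $R$}
In $\ZZ^3$, give mass $1/3$ to each of $\pm(1,-1,0)$. Spread the remaining mass over the steps $(j^2,0,-j)$, $j\geq1$, proportionally to $e^{-j^4}$. Then $\rho=2/3$, $\nu$ is uniform on $\pm(1,-1,0)$, and $\lambda(y)=\pi^2/(2(y_1+y_2)^2)$. For $x\in\open Q$, the points $x+\frac{x_3}{2j}(j^2,0,-j)$ show that $\Lambda(x)=0$.

However, a path from $x$ that stays in $Q$ uses at most $x_3$ steps of the second kind, and the sum of its first two coordinates never exceeds $x_1+x_2+x_3^2$. Between these steps it is a simple random walk confined to a segment of bounded length. Hence $\ur_x<2/3$.\qed

\end{document}
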